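\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\cal D}}
\newcommand{\CD}{{\cal C}({\cal D})}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A Simpler Approximation Algorithm for\\ Shortest Paths in Weighted 3-d Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aleksandrov, Djidjev, Maheshwari and Sack proved that $(1+\eps)$-approximate shortest paths from one vertex to all vertices of a domain $\D$ of $n$ weighted tetrahedra can be found in $O(\CD\frac{n}{\eps^{2.5}}\log\frac{n}{\eps}\log^3\frac1\eps)$ time. Here $\CD$ depends on the shapes of the tetrahedra but not on their weights. We give a short proof of this theorem, which also lowers the exponent $2.5$ to $2$.

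The proof pulls a path slightly toward the edges of $\D$. This creates enough slack for $O(\frac1\eps\log^2\frac1\eps)$ Steiner points per tetrahedron to suffice, and then Dijkstra's algorithm is fast enough. Snell's law and additive Voronoi diagrams are not used.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Weighted shortest paths model travel times in heterogeneous media, for instance those of seismic or acoustic waves. In three dimensions, the basic approximation result is due to Aleksandrov, Djidjev, Maheshwari and Sack \cite{ADMS}. Much of its long proof serves to search a dense graph without looking at most of its edges. We show that a much smaller graph is enough.

\subsection{Problem formulation}
The input is a connected domain $\D$ made of $n$ tetrahedra with positive weights, a source vertex, and a number $\eps\in(0,1)$. Inside a tetrahedron, a path costs its length times the weight. The WSP3D problem asks for a tree of paths from the source to all vertices, each costing at most $1+\eps$ times the minimum.

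\subsection{Challenges}
Consider a well-shaped tetrahedron of unit size. A segment that crosses a dihedral angle at distance $t$ from its edge may have length about $t$. To bend it through a Steiner point with relative error $\eps$, while keeping its ends fixed, one needs spacing about $t\sqrt\eps$. Going down to $t\approx\eps$, this gives about $\eps^{-2}$ points and $\eps^{-4}$ pairs of points.

We let the ends move. Moving both of them a distance $\eps$ toward the edge lowers the squared length of the segment by about $\eps t$. This saving pays for the spacing $\sqrt{\eps t}$, which gives about $\eps^{-1}$ points and $\eps^{-2}$ pairs. The moves must be consistent along the path and must not push it into heavier tetrahedra. One explicit map for each edge achieves both.

\subsection{Previous related work}
The planar weighted region problem was introduced by Mitchell and Papadimitriou \cite{MP}. A scheme for three dimensions was announced in \cite{AMS00}. The bound quoted in the abstract is the main result of \cite{ADMS} (Theorem 5.2 there). Its proof shows that certain refractive additive Voronoi cells meet a line in an interval. This rests on a long computation of the sign of a mixed derivative. The diagrams are then maintained dynamically inside a modified Dijkstra search. Cheng, Chiu, Jin and Vigneron \cite{CCJV} later handled scattered skinny tetrahedra, with a running time that depends on the sizes of the integer weights and coordinates. We know of no other proof of the bound of \cite{ADMS}.

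Three ideas below come from \cite{AMS00,AMS05,ADMS}: placing Steiner points on bisectors, joining them by locally shortest paths, and charging a detour near an edge to the part of the path that leaves the surrounding tetrahedra. The map $P_\tau$ of Section \ref{sec:pull} is the familiar soft-thresholding map, a proximal map in the sense of Moreau \cite{Mor}. Section \ref{sec:geom} uses semi-separated pairs \cite{ABFGS}, together with relay points like those in the Steiner spanners of Le and Solomon \cite{LS}.

\subsection{Contributions of this paper}
\begin{itemize}
\item We introduce maps that pull $\D$ toward its edges and vertices, and use the slack they create to save a factor of about $1/\eps$ in the number of Steiner points (Lemmas \ref{lem:count} and \ref{lem:cross}). The same maps deal with the vicinities of edges and vertices.
\item We deduce that Dijkstra's algorithm, unmodified, solves the WSP3D problem in $O(\frac{n}{\eps^2}\log\frac n\eps\log^3\frac1\eps)$ time, with a constant that depends only on the geometry (Theorem \ref{thm:plain}). This implies Theorem 5.2 of \cite{ADMS} and uses none of the lemmas of that paper.
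\item A short additional step recovers the particular leading factor $\CD$ of \cite{ADMS} (Theorem \ref{thm:main}). Only this step uses semi-separated pairs.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the model and defines the pulling maps. Section \ref{sec:disc} places the Steiner points, and Section \ref{sec:paths} shows that the resulting graph approximates all distances between vertices. Section \ref{sec:alg} bounds the running time, and Section \ref{sec:concl} concludes. The Appendix compares our geometric constant with $\CD$.

\section{Problem formulation and preliminaries}\label{sec:prelim}
\subsection{Model}
The tetrahedra of $\D$, called \emph{cells}, form a simplicial complex. A \emph{simplex} is a vertex, edge, face or cell, and is always closed. The weight $w(\kappa)$ of a simplex $\kappa$ is the least weight of a cell containing it. The \emph{carrier} of a point, or of a segment lying in a cell, is the smallest simplex containing it. A point has the weight of its carrier. The cost $\|\pi\|$ of a rectifiable path $\pi$ is the integral of the weight with respect to arc length.

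For $x,y\in\kappa$ we have $\|xy\|\le w(\kappa)|xy|$, with equality if $\kappa$ is the carrier of $xy$. This gives the following rule, which keeps the weights out of our estimates.

\medskip\noindent{\bf Carrier rule.} \emph{If a segment is replaced by a polygonal path that lies in its carrier and is at most $a$ times as long, then the cost is multiplied by at most $a$. The endpoints need not stay the same.}\medskip

For a vertex or edge $\sigma$, let $D(\sigma)$ be the union of the cells containing $\sigma$. Let $\partial D(\sigma)$ be the union of those faces of these cells that do not contain $\sigma$. Then $D(\sigma)\setminus\partial D(\sigma)$ is the set of points whose carrier contains $\sigma$. All its points have weight at least $w(\sigma)$, and a path can leave it only through $\partial D(\sigma)$.

We work on a real RAM that solves algebraic problems of bounded size in constant time. The same assumption is used in \cite{ADMS} to compute local shortest paths and Voronoi boundaries (see Claim 5.1 there). Throughout,
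\[ \delta=\eps/70, \]
and $\log x$ stands for $\max(1,\log_2x)$.

A path is \emph{linear} if it consists of finitely many segments, each lying in a cell and having both ends on the boundary of that cell.

\begin{lemma}\label{lem:linear}
A path whose ends lie on faces can be replaced by a linear path with the same ends and no greater cost.
\end{lemma}
\begin{proof}
Parametrize the path $\pi$ by $[0,1]$ and use induction on the number of cells that meet $\pi((0,1))$. Let $T$ be the lightest of them. Replace the part between the first and the last point of $\pi$ in $T$ by a segment. This does not raise the cost, and both ends of the segment are on the boundary of $T$. Each of the two remaining parts is trivial or avoids $T$ except at an end, so the induction hypothesis applies to it.
\end{proof}

\subsection{Pulling toward a vertex or an edge}\label{sec:pull}
Let $L$ be a point or a line, let $t(x)=\dist(x,L)$, and let $\tau\ge0$. The map $P_\tau$ moves each point $x$ straight toward its nearest point in $L$, by the distance $\min(\tau,t(x))$. Clearly
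\begin{equation}\label{eq:tau}
|P_\tau x-P_{\tau'}x|\le|\tau-\tau'|.
\end{equation}

\begin{lemma}\label{lem:shrink}
(a) For all $x,y$ we have $|P_\tau x-P_\tau y|\le|xy|$.

(b) Let $L$ be a line, and let $x$ and $y$ lie in two half-planes that meet along $L$ at an angle $\beta\le\pi/2$. If $t(y)\ge\tau$, then
\[ |P_\tau x-P_\tau y|^2\le|xy|^2-\tau\,t(y)\sin^2\beta . \]
\end{lemma}
\begin{proof}
Assume $\tau>0$. Components parallel to $L$ do not change, so we project them away and take $L$ to be the origin. Put $u=x-P_\tau x$ and $v=y-P_\tau y$. Both have length at most $\tau$. Write $P_\tau x=au$ and $P_\tau y=bv$ with $a,b\ge0$, where $a>0$ only if $|u|=\tau$ and $b>0$ only if $|v|=\tau$. If $a>0$, then
\[ 2\langle u,u-v\rangle=|u-v|^2+|u|^2-|v|^2\ge|u-v|^2, \]
and the symmetric inequality holds if $b>0$. Hence
\[
|xy|^2-|P_\tau x-P_\tau y|^2=|u-v|^2+2a\langle u,u-v\rangle+2b\langle v,v-u\rangle\ge(1+b)|u-v|^2 .
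\]
This proves (a). In (b) we have $|v|=\tau$, so $1+b=t(y)/\tau$ and $|u-v|\ge\tau\sin\beta$.
\end{proof}

To apply $P_\tau$ inside $\D$, we let $\tau$ fade to zero on $\partial D(\sigma)$.

\begin{definition}
Let $\sigma$ be a vertex or an edge. Let $L$ be the point or line that it spans, and let $t_\sigma(x)=\dist(x,L)$.

(a) For a vertex $v$, put $d(v)=\dist(v,\partial D(v))$, and let $\rho_v$ be the constant function $d(v)$.

(b) For an edge $e=AB$, put $\rho_e(x)=\theta_e\min(|xA|,|xB|)$, where $\theta_e$ is the largest number for which $\rho_e\le t_e$ on $\partial D(e)$.

(c) Put $\tau_\sigma=\delta\max(\rho_\sigma-t_\sigma,0)$. The \emph{pull} toward $\sigma$ is the map given by $\Phi_\sigma x=P_{\tau_\sigma(x)}x$ on $D(\sigma)$, and by $\Phi_\sigma x=x$ elsewhere in $\D$.
\end{definition}

Each face in $\partial D(e)$ meets the line $AB$ only at $A$ or only at $B$, so $0<\theta_e\le1$. It follows that
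\begin{equation}\label{eq:lip}
\tau_\sigma \text{ is $2\delta$-Lipschitz and vanishes on } \partial D(\sigma).
\end{equation}
All the numbers $d(v)$ and $\theta_e$ can be found in $O(n)$ time by one pass over the cells.

\begin{lemma}\label{lem:pull}
The pull $\Phi_\sigma$ fixes pointwise every simplex that does not contain $\sigma$. It maps every simplex into itself, and it is $(1+2\delta)$-Lipschitz on every cell.
\end{lemma}
\begin{proof}
A simplex not containing $\sigma$ meets $D(\sigma)$ only within $\partial D(\sigma)$, so it is fixed.

Let $x$ lie in a simplex $\kappa\supseteq\sigma$, with $x\notin\partial D(\sigma)$. By (\ref{eq:lip}), $x$ moves by less than its distance from $\partial D(\sigma)$. It moves toward a point of $L$, so its barycentric coordinates at the vertices of $\kappa$ outside $\sigma$ stay nonnegative. Its coordinates at the vertices of $\sigma$ start positive. They stay positive, because the first one to vanish would put the moving point on $\partial D(\sigma)$. Thus $\Phi_\sigma x\in\kappa$.

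Finally, for $x,y\in D(\sigma)$, Lemma \ref{lem:shrink}(a), (\ref{eq:tau}) and (\ref{eq:lip}) give $|\Phi_\sigma x-\Phi_\sigma y|\le|xy|+|\tau_\sigma(x)-\tau_\sigma(y)|\le(1+2\delta)|xy|$.
\end{proof}

\section{Discretization of $\D$}\label{sec:disc}
We first give each cell an infinite set of \emph{candidates}, which accumulate only at its vertices. The Steiner points are the images of the candidates under the vertex pulls.

\subsection{Placement of Steiner points}
Fix a cell $T$ and an edge $e=AB$ of $T$, with dihedral angle $\gamma$. Write $\theta=\theta_e$ and $s=\sin(\gamma/2)$. The half-plane bisecting this angle meets $T$ in a triangle $ABP$. Let $\lambda$ be the diameter of this triangle. For each endpoint $v$ of $e$ and each \emph{level} $R=2^i$, $i\in\mathbb Z$, we define the following candidates of $T$.
\begin{itemize}
\item \emph{On the edge.} If $R\le|AB|$, take the points of $e$ whose distance from $v$ is a multiple of $\delta\theta R$ and is at most $R$. These points include $v$, and they are the same for all cells containing $e$.
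\item \emph{On the bisector.} If $R\le2\lambda$, use Cartesian coordinates $(z,t)$ in the bisecting half-plane, with origin $v$ and $t=t_e$. For each $H=2^j$ with $\delta\theta R/4\le H\le R$, form the grid
\begin{equation}\label{eq:grid}
\Delta\mathbb Z^2\cap\big([-2R,2R]\times[0,2H]\big),\qquad \Delta=\frac s3\sqrt{\delta H\max(H,\theta R)} .
\end{equation}
For each grid point, take its nearest point in $T$.
\end{itemize}
Note that $\Delta\le H$, since $\delta\max(H,\theta R)\le4H$. Recall also that passing to the nearest point of a closed convex set does not increase the distance to any point of that set.

\begin{definition}
Let $\Psi$ be the composition of the pulls toward all vertices of $\D$, in a fixed order. The set $S(T)$ of \emph{Steiner points} of $T$ is the image under $\Psi$ of the set of candidates of $T$, taken over all six edges.
\end{definition}

Only four vertex pulls act on a given cell. So $\Psi$ can be evaluated on it in constant time, and is $(1+2\delta)^4$-Lipschitz on it. Put
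\[
K(T,e)=\frac1{\theta s^2}\log\frac{\lambda^2}{d(A)d(B)},\qquad K(T)=\sum_{e\subset T}K(T,e).
\]

\begin{lemma}\label{lem:count}
The set $S(T)$ has $O(K(T)\frac1\eps\log^2\frac1\eps)$ points and can be listed within this time bound.
\end{lemma}
\begin{proof}
The grid (\ref{eq:grid}) has $O(RH/\Delta^2)=O\big(R/(\delta s^2\max(H,\theta R))\big)$ points. There are $O(\log\frac1\delta)$ values $H\le\theta R$, and the bounds for larger $H$ decrease geometrically. So one level has $O(\frac1{\delta\theta s^2}\log\frac1\delta)$ candidates, including those on the edge.

All these candidates are within distance $3R$ of $v$. Suppose $R\le\delta d(v)/12$. The pulls that precede $\Phi_v$ fix $v$, so they leave such a candidate within distance $3R(1+2\delta)^3\le\delta d(v)/2$ of $v$. There we have $\tau_v\ge\delta d(v)/2$, so $\Phi_v$ sends it to $v$, where it stays. These levels therefore contribute only $v$. The other levels number $O(\log\frac{\lambda}{\delta d(v)})$. Since $\lambda\ge|AB|\ge\max(d(A),d(B))$, this is $O(\log\frac1\delta\,\log\frac{\lambda^2}{d(A)d(B)})$.
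\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:cross}
Let $f$ and $f'$ be the two faces of $T$ that contain $e$, and let $x\in f$ and $y\in f'$. There is a point $q$, which lies on $e$ or is a candidate of $T$, such that
\[ |\Phi_ex-q|+|q-\Phi_ey|\le(1+3\delta)|xy| . \]
\end{lemma}
\begin{proof}
Let $m$ be a point where $xy$ meets the triangle $ABP$. Write $t,\rho,\tau$ for the values of $t_e,\rho_e,\tau_e$ at $m$. If $t\le\tau$, then $q=\Phi_em$ lies on $e$, and the bound follows from Lemma \ref{lem:pull}.

Suppose $t>\tau$. Then $t>\delta\rho/2$. Let $v$ be an endpoint of $e$ nearest to $m$, so that $\rho=\theta|mv|$. Choose powers of two with $R/2<|mv|\le R$ and $H/2<t\le H$. Then $R\le2\lambda$ and $\delta\theta R/4\le H\le R$, so the grid (\ref{eq:grid}) is defined. Round both coordinates of $P_\tau m$ \emph{upward} to obtain a grid point $g=P_\tau m+\xi$. The point $m'=m+\xi$ satisfies $t_e(m')\ge t$ and $P_\tau m'=g$. Moreover,
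\begin{equation}\label{eq:xi}
|\xi|^2\le2\Delta^2\le s^2t\,\delta\max(t,\rho)=s^2t\tau+\delta s^2t^2 .
\end{equation}

Put $\ell_1=|xm|$ and $\ell_2=|my|$. Both are at least $st$, which is the distance from $m$ to the planes of $f$ and $f'$. Let $\eta$ be the component of $\xi$ in the direction from $x$ to $y$. By Lemma \ref{lem:shrink}(b) and (\ref{eq:xi}),
\begin{align*}
|P_\tau x-g|^2&\le|xm'|^2-s^2t\tau=\ell_1^2+2\ell_1\eta+|\xi|^2-s^2t\tau\\
&\le\ell_1^2+2\ell_1\eta+\delta\ell_1^2 .
\end{align*}
The inequality $a\le(a^2+\ell_1^2)/(2\ell_1)$ now gives $|P_\tau x-g|\le(1+\delta/2)\ell_1+\eta$. By (\ref{eq:tau}) and (\ref{eq:lip}), $|\Phi_ex-P_\tau x|\le2\delta\ell_1$. The same argument applies to $y$, with $-\eta$ in place of $\eta$. Therefore
\[
|\Phi_ex-g|\le(1+3\delta)\ell_1+\eta,\qquad |g-\Phi_ey|\le(1+3\delta)\ell_2-\eta .
\]
Add these inequalities. Since $\Phi_ex$ and $\Phi_ey$ lie in $T$, we may take $q$ to be the point of $T$ nearest to $g$.
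\end{proof}

\section{Discrete paths}\label{sec:paths}
A \emph{local path} at a face $f$ is a path of at most three segments, each lying in a cell incident to $f$. For points $p,q$ of these cells, let $c(p,q;f)$ be the least cost of a local path at $f$ between them. Equivalently, $c(p,q;f)$ is the minimum of
\[ w(\kappa_1)|pa|+w(\kappa_2)|ab|+w(\kappa_3)|bq| \]
over simplices $\kappa_1\ni p$, $\kappa_2$, $\kappa_3\ni q$ of the at most two cells, and over points $a\in\kappa_1\cap\kappa_2$ and $b\in\kappa_2\cap\kappa_3$. This is an algebraic problem of bounded size, so the value and an optimal path are found in constant time.

Let $S(f)$ be the union of the sets $S(T)$ over the cells incident to $f$. The graph $G_\eps$ has the Steiner points as its nodes. These include the vertices of $\D$. For every face $f$ and all $p,q\in S(f)$, it has an edge $(p,q)$ of cost $c(p,q;f)$. Every path in $G_\eps$ expands to a path in $\D$ of the same cost. We now prove an approximate converse.

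\begin{theorem}\label{thm:approx}
For every path $\pi$ in $\D$ between two distinct vertices, there is a path in $G_\eps$ between them of cost at most $\exp(34\delta)\|\pi\|\le(1+\eps)\|\pi\|$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:linear}, we may assume that $\pi$ is linear. We modify it in four steps.

\medskip\noindent{\bf Step 1: Pull toward the edges.}
Apply the pulls toward all edges of $\D$, one after another, to the endpoints of the segments of $\pi$. The two ends of $\pi$ are vertices and do not move. Consider a segment $xy$ in a cell $T$. Only the six edges of $T$ affect it, and its endpoints stay in its carrier. If it lies in a face, it remains one segment, at most $(1+2\delta)^6$ times as long.

Otherwise its carrier is $T$, and $x\in f$, $y\in f'$ for two different faces of $T$. Let $e=f\cap f'$. Each pull before $\Phi_e$ multiplies the length by at most $1+2\delta$. When $\Phi_e$ is applied, we bend the segment through the point $q$ of Lemma \ref{lem:cross}, and we do not move $q$ again in this step. For any later edge $e'$ of $T$, one of $f,f'$ lies in $\partial D(e')$. By (\ref{eq:lip}), $\Phi_{e'}$ fixes one endpoint and moves the other by at most $2\delta$ times their current distance. So it multiplies the length of the bent segment by at most $1+2\delta$.

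By the carrier rule, the resulting path $\pi_1$ satisfies $\|\pi_1\|\le(1+3\delta)^6\|\pi\|$. If $q\in e$, both halves of the bent segment lie in faces. Hence $\pi_1$ is a concatenation of \emph{pieces} of two kinds:
\begin{itemize}
\item a segment lying in a face;
\item two segments that join boundary points of a cell through a candidate of that cell. We call this candidate a \emph{stop}.
\end{itemize}
The ends of the pieces are called \emph{joints}.

\medskip\noindent{\bf Step 2: Add stops on the edges.}
Let $y_0,\dots,y_k$ be the joints that lie on edges of $\D$, in their order along $\pi_1$. The first and last of them are the ends of $\pi_1$. If $y_i$ is a vertex, we declare it a stop. Otherwise $y_i$ is interior to an edge $e$, and we look at the portion $\pi_1(y_i,y_{i+1})$.

(i) Suppose that the portion avoids $\partial D(e)$. Then its weight is at least $w(e)$ throughout, and $y_{i+1}$ is also interior to $e$. Replace the portion by the segment $y_iy_{i+1}$. This does not raise the cost.

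(ii) Suppose that the portion meets $\partial D(e)$. By (\ref{eq:lip}), its length up to the first such point is at least $\tau_e(y_i)/(2\delta)=\rho_e(y_i)/2$. So it costs at least $w(e)\rho_e(y_i)/2$. Let $v$ be an endpoint of $e$ nearest to $y_i$. The level $R$ with $R/2<|y_iv|\le R$ has a candidate $p\in e$ with $|y_ip|\le\delta\theta_eR\le2\delta\rho_e(y_i)$. Insert the detour $y_i,p,y_i$ before the portion, and declare $p$ a stop. The detour costs at most $8\delta\|\pi_1(y_i,y_{i+1})\|$.

A maximal run of segments made in (i) lies on one edge and is followed by a detour on that edge. Straighten the run, together with the first half of that detour, into one segment. The resulting path $\pi_2$ satisfies $\|\pi_2\|\le(1+8\delta)\|\pi_1\|$. It is the concatenation of the portions $\pi_1(y_i,y_{i+1})$ that were kept, each extended at both ends. Each \emph{extension} is one segment, possibly trivial, which joins the end of the portion to a stop in the carrier of that end.

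\medskip\noindent{\bf Step 3: Cut into local paths.}
Cut each kept portion $\pi_1(y_i,y_{i+1})$ at its stops from Step 1. We assign a face $f$ to each resulting part.

If the part has no joints other than $y_i$ or $y_{i+1}$, it is a single segment. If it is the piece $y_iy_{i+1}$, let $f$ be a face containing it. If it joins $y_i$ or $y_{i+1}$ to a stop of a cell $T$, let $f$ be a face of $T$ containing that joint.

If the part has other joints, each of them is interior to a face. Consecutive joints of the part are joined by segments lying in faces. So this face is the same face $f$ for all of them, and all these segments have carrier $f$. Straighten them into one segment, which does not raise the cost. A stop at an end of the part is next to a joint interior to $f$, so its cell is incident to $f$.

In both cases, if $y_i$ or $y_{i+1}$ is an end of the part, attach its extension. The extension lies in the carrier of that joint, and hence in $f$. We obtain a local path at $f$ whose ends are candidates of cells incident to $f$. These local paths form a path $\pi_3$ with $\|\pi_3\|\le\|\pi_2\|$.

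\medskip\noindent{\bf Step 4: Pull toward the vertices.}
Apply $\Psi$ to the endpoints of all segments of $\pi_3$. Each segment stays in its carrier, and its length is multiplied by at most $(1+2\delta)^4$. Each of our local paths at a face $f$ becomes a local path at $f$ between two points of $S(f)$. The corresponding edges of $G_\eps$ join the two given vertices, at total cost at most
\[ (1+3\delta)^6(1+8\delta)(1+2\delta)^4\|\pi\|\le\exp(34\delta)\|\pi\| . \]
Finally, $\exp(a)\le1+2a$ for $0\le a\le1$.
\end{proof}

\section{An algorithm for computing SSSP in $G_\eps$}\label{sec:alg}
\subsection{General structure of the algorithm}
The algorithm lists the Steiner points, merges equal ones by sorting, and builds $G_\eps$. It then solves the single source shortest paths (SSSP) problem by Dijkstra's algorithm. Finally, it replaces each edge of the shortest path tree by its local path. By Theorem \ref{thm:approx}, this solves the WSP3D problem.

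\begin{theorem}\label{thm:plain}
The WSP3D problem can be solved in $O(\frac n{\eps^2}\log\frac n\eps\log^3\frac1\eps)$ time. The implied constant depends only on the average of $K(T)^2$ over the cells.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:count}, $G_\eps$ has $|V|=O(\frac n\eps\log^2\frac1\eps)$ nodes and $|E|=O(\sum_T|S(T)|^2)=O(\frac n{\eps^2}\log^4\frac1\eps)$ edges. Building it and running Dijkstra's algorithm with Fibonacci heaps \cite{FT} take $O(|E|+|V|\log|V|)$ time.
\end{proof}

\subsection{Dependence on the geometry}\label{sec:geom}
The parameter $\CD$ of \cite{ADMS} is recalled in the Appendix, where we check that $\sum_TK(T)=O(\CD n)$. To obtain the leading factor $\CD$, we need a graph whose size is nearly linear in each $|S(f)|$. We use the following standard decomposition.

\begin{lemma}[Semi-separated pairs \cite{ABFGS}]\label{lem:sspd}
Given $N$ points in $\mathbb R^3$, one can find in $O(N\log N)$ time pairs of subsets $(X_i,Y_i)$ with the following properties. Any two distinct points lie on opposite sides of some pair. Each pair satisfies $\dist(X_i,Y_i)\ge12\min(\diam X_i,\diam Y_i)$. The total size $\sum_i(|X_i|+|Y_i|)$ is $O(N\log N)$.
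\end{lemma}

\begin{lemma}\label{lem:relay}
Let $(X,Y)$ be such a pair for the set $S(f)$. In $O(|X|+|Y|+1/\delta)$ time one can find $O(1/\delta)$ \emph{relay} points in the cells incident to $f$ such that, for all $p\in X$ and $q\in Y$, some relay $z$ satisfies
\[ c(p,z;f)+c(z,q;f)\le(1+\delta)\,c(p,q;f). \]
\end{lemma}
\begin{proof}
Pick a point in each of the two sets, and take the smallest ball centered there that contains the set. Say $X$ has the smaller ball, with center $o$ and radius $\mu$. Then $\dist(X,Y)\ge12\mu$. If $\mu=0$, the single relay $o$ will do. Otherwise take $o$ as the origin. Let $Z$ be the set of points within distance $13\mu$ of $o$ that have one coordinate in $\mu\mathbb Z$ and the other two in $\sqrt\delta\mu\mathbb Z$. For each of the $O(1/\delta)$ points of $Z$ and each simplex of the cells incident to $f$, make the nearest point of that simplex a relay.

An optimal local path from $p$ to $q$ has length at least $12\mu$. Let $ab$ be its first segment of length at least $4\mu$. Then $|oa|\le9\mu$. Consider the points of $ab$ at distance between $\mu$ and $3\mu$ from $a$. Some coordinate varies over them by at least $2\mu/\sqrt3>\mu$, so one of them, say $m$, has a coordinate in $\mu\mathbb Z$. Rounding its other two coordinates gives a point $g\in Z$ with $|mg|^2\le\delta\mu^2$. Both $|am|$ and $|mb|$ are at least $\mu$. The first-order terms cancel as in Lemma \ref{lem:cross}, and so
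\[ |ag|+|gb|\le|ab|+\frac{|mg|^2}{2|am|}+\frac{|mg|^2}{2|mb|}\le(1+\delta)|ab| . \]
Let $z$ be the point nearest to $g$ in the carrier of $ab$. Bending $ab$ through $z$ splits the path into two local paths at $f$, and the carrier rule bounds their total cost.
\end{proof}

\subsection{Complexity of the algorithm and the main result}
For each face $f$, apply Lemma \ref{lem:sspd} to $S(f)$. Instead of joining all points of $S(f)$ to one another, join the points of each pair to the relays of that pair, by edges of cost $c(\cdot,\cdot;f)$. Paths in the new graph still expand to paths in $\D$ of the same cost. By Theorem \ref{thm:approx} and Lemma \ref{lem:relay}, the approximation factor is at most $\exp(35\delta)\le1+\eps$.

Let $K=\max_TK(T)$. By Lemmas \ref{lem:count} and \ref{lem:const}, $\sum_f|S(f)|=O(\CD\frac n\eps\log^2\frac1\eps)$ and $\log|S(f)|=O(\log\frac K\eps)$. So the size of the new graph and the time to build it are
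\[ O\Big(\frac1\eps\sum_f|S(f)|\log|S(f)|\Big)=O\Big(\CD\frac n{\eps^2}\log\frac K\eps\log^2\frac1\eps\Big). \]
Sorting and Dijkstra's algorithm add a factor of at most $O(\log\frac{Kn}\eps)$. This proves the main result.

\begin{theorem}\label{thm:main}
For a domain $\D$ of $n$ tetrahedra with arbitrary positive weights, and for $\eps\in(0,1)$, the WSP3D problem can be solved in
\[ O\Big(\CD\frac n{\eps^2}\log\frac{Kn}\eps\log\frac K\eps\log^2\frac1\eps\Big) \]
time, with an absolute implied constant.
\end{theorem}

The analysis in \cite[Section 5.2]{ADMS} treats geometric quantities as constants inside the logarithms of numbers of Steiner points. With the same convention, Theorem \ref{thm:main} reads $O(\CD\frac n{\eps^2}\log\frac n\eps\log^3\frac1\eps)$. This is the bound of \cite{ADMS} with $\eps^2$ in place of $\eps^{2.5}$.

\section{Conclusions}\label{sec:concl}
Letting the bending points of a path move toward the edges of $\D$ allows a discretization so coarse that no special search procedure is needed. The edge pulls occur only in the analysis. The algorithm uses square grids, four radial maps in each cell, and local paths. As in \cite{ADMS}, the Steiner points depend neither on the source nor on the weights. The dependence on the shapes of the tetrahedra remains, and we make no claim that the exponent $2$ is optimal.

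\appendix
\section{Appendix}
\subsection{Upper bound on the constant $K(T,e)$}
We keep the notation of Section \ref{sec:disc}. Let $h$ be the height of the triangle $ABP$ over $AB$, and let $d_e=\max_{x\in e}\dist(x,\partial D(e))$. Put $r(e)=d_e/24$ and $r(v)=d(v)/14$. Up to an absolute factor, the explicit value given for $\CD$ in \cite[Lemma 3.1]{ADMS} is the average, over the $6n$ pairs $(T,e)$, of
\[ C(T,e)=\frac{|AB|}{r(e)\sin^2(\gamma/2)}\log\frac{4|AB|^2h}{r(e)r(A)r(B)} . \]

\begin{lemma}\label{lem:const}
We have $K(T,e)=O(C(T,e))$, and hence $\sum_TK(T)=O(\CD n)$.
\end{lemma}
\begin{proof}
Let the maximum $d_e$ be attained at $M\in e$. Take any cell containing $e$ and any point $Q$ on its edge opposite to $e$. The sides $AQ$ and $BQ$ lie in $\partial D(e)$, so the triangle $ABQ$ contains a half-disc with center $M$ and radius $d_e$. In particular, $h\ge d_e$. It also follows that an acute angle of $ABQ$ at $A$ or $B$ has sine at least $d_e/|AB|$. If one of these two angles is not acute, its sine exceeds that of the other. Every point of $\partial D(e)$ lies on such a side $AQ$ or $BQ$, so
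\[ \theta_e\ge d_e/|AB| . \]

It remains to compare the logarithms. Put $\Lambda=|AB|^2h/(d_e\,d(A)\,d(B))$. Since $d_e\le h$ and $d_e,d(A),d(B)\le|AB|$, each of
\[ 1,\qquad \frac{|AB|^2}{d(A)d(B)},\qquad \frac h{d(A)},\qquad \frac h{d(B)} \]
is at most $\Lambda$. We claim that $\lambda/|AB|\le\Lambda$. This is clear if $AB$ is a longest side of $ABP$. If $AP$ is a longest side, the altitude from $B$ has length $h|AB|/\lambda$, and its foot lies on $AP\subset\partial D(B)$. Hence $\lambda/|AB|\le h/d(B)\le\Lambda$. The case of $BP$ is symmetric. Therefore $\lambda^2/(d(A)d(B))\le\Lambda^3$, and the lemma follows.
\end{proof}

\end{document}
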